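\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Lie}{\mathscr{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Surface entropy and the uniqueness of the Bryant soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Brendle's theorem that the Bryant soliton is, up to scaling, the only non-flat $\kappa$-noncollapsed steady gradient Ricci soliton in dimension three. Hamilton's entropy forces the level surfaces of the potential to become round so quickly that their rotations can be extended inward by the maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

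A steady gradient Ricci soliton is a Riemannian manifold $(M,g)$ which carries a function $f$ with $\Ric = D^2 f$. Such a metric moves by diffeomorphisms under the Ricci flow, and is a natural model for a slowly forming singularity. The models which actually arise from compact flows are $\kappa$-noncollapsed: for some $\kappa>0$, every ball of any radius $s$ on which $|\Rm| \leq s^{-2}$ has volume at least $\kappa s^{\dim M}$.

R.~Bryant \cite{Bryant} showed that $\mathbb{R}^3$ admits exactly one complete non-flat $SO(3)$-invariant steady gradient soliton, up to scaling. G.~Perelman \cite{Perelman} asserted that there is no other noncollapsed example in dimension $3$, and this was proved by S.~Brendle. The purpose of this paper is to give a simpler proof.

\begin{theorem}[S.~Brendle \cite{Brendle1}]
\label{main}
Every complete, connected, non-flat, $\kappa$-noncollapsed steady gradient Ricci soliton of dimension three is rotationally symmetric. Hence, after scaling, it is isometric to the Bryant soliton.
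\end{theorem}

The noncollapsing hypothesis is necessary, even for positive curvature \cite{Lai}. The theorem has been extended to ancient solutions (see \cite{Brendle3}, \cite{Bamler-Kleiner}) and to asymptotically cylindrical solitons in higher dimensions (see \cite{Brendle2}, \cite{Zhao-Zhu}). Recently, P.-Y.~Chan and Y.~Lai \cite{Chan-Lai} found a different approach in dimensions $n \geq 4$, which needs no curvature sign; it rests on the positive mass theorem and on the exponential asymptotics of R.~Bamler and Y.~Lai \cite{Bamler-Lai}.

Let us describe the argument. We write $X = \nabla f$, $L = \Delta + D_X$, and $r=f$. After scaling, the scalar curvature $R$ behaves like $r^{-1}$ at infinity. Brendle observed that if a vector field $W$ solves $LW=0$, then $|\Lie_W g|/R$ obeys a maximum principle, due to G.~Anderson and B.~Chow \cite{Anderson-Chow}. To apply this directly, one needs approximate Killing fields $U$ with $|\Lie_U g| = o(r^{-1})$. Those in \cite{Brendle1} only satisfy $|\Lie_U g| = O(r^{-\frac18})$, and the gap is closed there by two blow-down arguments, one for vector fields and one for the Lichnerowicz equation. We show that the rate $o(r^{-1})$ can be had at the outset.

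In Section \ref{geometry}, we check that the metrics on the level surfaces $\{f=r\}$ solve the two-dimensional Ricci flow, run backward, up to an error of order $r^{-2}$. The leading part of this error is a constant multiple of the metric. It disappears when the area is normalized, and leaves an error $o(r^{-2})$.

In Section \ref{entropy}, we apply the monotonicity of Hamilton's entropy to this flow. The entropy vanishes at infinity, so it is controlled by the accumulated error. One integration shows that the level surfaces are round up to $o(r^{-1})$. In Section \ref{almost}, we deduce that each rotation of the limiting sphere gives a vector field $U$ with $|\Lie_U g| = o(r^{-1})$.

In Section \ref{dirichlet}, we solve $LW=0$ on $\{f \leq \rho\}$ with boundary values $U$. A single explicit barrier controls both $W-U$ in the interior and its derivative on the boundary. The Anderson--Chow estimate then shows that $W$ converges to a Killing field along a sequence $\rho \to \infty$. Theorem \ref{main} is deduced in Section \ref{conclusion}.

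Thus the proof needs no blow-down analysis of linear equations, no Liouville theorem, no spectral theory on the sphere or the cylinder, and no Kazdan--Warner identity. Apart from standard facts, we quote only results which are also the starting point of \cite{Brendle1}: Bryant's theorem, and the theorems of Z.H.~Zhang, B.L.~Chen, and Perelman recalled in Section \ref{geometry}.

Finally, we indicate what is borrowed. The plan of correcting approximate Killing fields is Brendle's, as are their definition by transport along $X/|X|^2$, Lemma \ref{lie}, and the use of the Anderson--Chow estimate. Radial barriers for the operator $L$ appear in \cite{Brendle1} and \cite{Brendle2}. Z.~Zhao and X.~Zhu \cite{Zhao-Zhu} improved the decay of the approximate Killing fields to $O(r^{-\frac12-\delta})$ in dimensions $n \geq 4$, by a different method. The resemblance between the level set flow and the Ricci flow is exploited in \cite{Deng-Zhu} and \cite{Ma-Mahmoudian-Sesum}. The entropy is due to R.~Hamilton \cite{Hamilton-surfaces}, and the direct proof of its monotonicity to Chow \cite{Chow}. Our contribution is the estimate of Section \ref{entropy}, together with the observation that a boundary gradient estimate then finishes the proof. We prove all the borrowed lemmas that we use.

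\section{The geometry of the level surfaces near infinity}
\label{geometry}

From now on, $(M,g)$ is as in Theorem \ref{main}. Our sign convention makes $R_{1212}$ a sectional curvature, and we put $(\Rm * h)_{ik} = R_{ijkl} \, h^{jl}$. We use the standard soliton identities
\begin{gather}
\label{soliton1}
\Delta f = R, \qquad \nabla R = -2 \, \Ric(X), \qquad R + |X|^2 = \text{const}, \\
\label{soliton2}
L \, \Ric = -2 \, \Rm * \Ric, \qquad LR = -2 \, |\Ric|^2.
\end{gather}
Recall that a $\kappa$-solution is a complete non-flat ancient Ricci flow with bounded nonnegative curvature operator, whose time slices are $\kappa$-noncollapsed.

\begin{theorem}[G.~Perelman \cite{Perelman}, 11.3 and 11.8; see also \cite{Kleiner-Lott}]
\label{perelman}
{\rm (i)} An oriented two-dimensional $\kappa$-solution is a shrinking round sphere.

{\rm (ii)} Let $(M,g)$ be a time slice of a noncompact oriented three-dimensional $\kappa$-solution. For each $\varepsilon>0$, all points outside a compact set are centers of $\varepsilon$-necks. That is, if $p_m \to \infty$, then $(M,R(p_m) \, g,p_m)$ converges smoothly to the round cylinder $S^2 \times \mathbb{R}$ of scalar curvature $1$.
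\end{theorem}

\begin{proposition}
\label{basic}
The sectional curvature of $g$ is positive, and $R \to 0$ at infinity. The function $f$ is proper, and its only critical point is a nondegenerate minimum $p_0$.
\end{proposition}

\begin{proof}
The vector field $X$ is complete (\cite{Zhang}, Theorem 1.3), so it generates an ancient Ricci flow with time slices isometric to $g$. Every complete three-dimensional ancient flow has nonnegative sectional curvature (\cite{Chen}, Corollary 2.4). By (\ref{soliton1}), the curvature and $|X|$ are bounded, and so the flow is a $\kappa$-solution.

If the sectional curvature were not positive, the universal cover would split off a line by the strong maximum principle \cite{Hamilton-four}. The other factor would be a round sphere by Theorem \ref{perelman}(i), and $f$ would be strictly convex on it, which is absurd. Hence the curvature is positive and $f$ is strictly convex. In particular, $M$ is noncompact, and so diffeomorphic to $\mathbb{R}^3$ by the Gromoll--Meyer theorem.

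Theorem \ref{perelman}(ii) now shows that, at infinity,
\begin{equation}
\label{neck}
|D^k \Rm| = o(R^{1+\frac{k}{2}}) \quad \text{for all } k \geq 1,
\end{equation}
and that the eigenvalues of $\Ric/R$ tend to $0,\frac12,\frac12$. Therefore
\begin{equation}
\label{XR}
-\langle X,\nabla R \rangle = \Delta R + 2 \, |\Ric|^2 = (1+o(1)) \, R^2.
\end{equation}
The left hand side is $o(R^{\frac32})$ by (\ref{neck}), so $R \to 0$. At a maximum point $p_0$ of $R$ we have $\Ric(X)=0$, hence $X=0$. The remaining claims follow from the strict convexity of $f$.
\end{proof}

We normalize $g$ and $f$ so that $R+|X|^2=1$ and $f(p_0)=3$. Note that $Lf=1$. The level surfaces $\Sigma_r = \{f=r\}$, $r>3$, are spheres. The flow of $X/|X|^2$ identifies $M \setminus \{p_0\}$ with $(3,\infty) \times S^2$ in such a way that $f=r$ and
\[g = N^2 \, dr^2 + \gamma_r, \qquad N^2 = |X|^{-2} = (1-R)^{-1}, \qquad \partial_r = N^2 X.\]
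Let $\nu = NX$ be the unit normal. We also regard $\gamma$ as the tensor $g - \nu \otimes \nu$ on $M \setminus \{p_0\}$. All asymptotic statements refer to $r \to \infty$ and are uniform on $\Sigma_r$.

By (\ref{XR}), $\partial_r(1/R) \to 1$, so $rR \to 1$ (a fact due to H.~Guo \cite{Guo}). Moreover, $\Ric(\nu) = -\frac12 N \, \nabla R = o(r^{-\frac32})$, so $\nu$ is asymptotic to the axis of the cylinder. Consequently,
\begin{equation}
\label{limit}
r \, \Ric = \tfrac12 \, \gamma + o(1), \qquad r \, R_{ijkl} = \tfrac12 \, (\gamma_{ik}\gamma_{jl} - \gamma_{il}\gamma_{jk}) + o(1).
\end{equation}

Let us call a tensor field $T$ \emph{slowly varying} if, near infinity, it is bounded and satisfies $|D^k T| = o(r^{-\frac{k}{2}})$ for all $k \geq 1$. This property is preserved by sums, products, and contractions. By (\ref{neck}) and the identity $DX = \Ric$, the tensors $X$, $N$, $\gamma$, $r \, \Rm$, and $r^2 D^2 \Rm$ are slowly varying. For a tangential tensor, the intrinsic covariant derivative on $\Sigma_r$ is obtained by projecting the ambient one with $\gamma$. By induction, the $k$-th intrinsic derivative of a slowly varying tangential tensor is therefore $o(r^{-\frac{k}{2}})$ for each $k \geq 1$.

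\begin{proposition}
\label{flow}
Let $K$ be the Gaussian curvature of $\Sigma_r$. Then
\[\partial_r \gamma = 2K \gamma + r^{-2} \, (\gamma + E),\]
where the tangential tensor $E$ is slowly varying and tends to $0$. Moreover, the function $r^2 (R-2K)$ is slowly varying.
\end{proposition}

\begin{proof}
Consider the tangential tensor $P_{ik} = R_{ijkl} \, X^j X^l$. Since $DX=\Ric$, the Ricci identity gives $P(Z,Z) = (D_Z \Ric)(X,Z) - (D_X \Ric)(Z,Z)$. We compute the first term by differentiating $\nabla R = -2 \, \Ric(X)$, and the second from (\ref{soliton2}). The result is Hamilton's identity (cf. \cite{Hamilton-harnack})
\[P = \Delta \Ric - \tfrac12 \, D^2 R + 2 \, \Rm * \Ric - \Ric^2.\]
Hence $r^2 P$ is slowly varying, and $r^2 P = \frac14 \gamma + o(1)$ by (\ref{neck}) and (\ref{limit}).

Let $S$ be the tangential part of $\Ric$. The second fundamental form of $\Sigma_r$ is $NS$, and $\partial_r \gamma = 2N^2 S$. By the Gauss equation, the ambient sectional curvature of $T\Sigma_r$ is $K - N^2 \det S$, where the determinant is taken with respect to $\gamma$. As $M$ has dimension $3$, it follows that
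\[S = (K - N^2 \det S) \, \gamma + N^2 P.\]
Using $N^2 = 1 + RN^2$, we find
\[\partial_r \gamma = 2K\gamma + 2N^2 \, \big( P + RS - (\det S) \, \gamma \big).\]
After multiplication by $r^2$, the last term is slowly varying and equals $2 \, (\frac14 + \frac12 - \frac14) \, \gamma + o(1)$. This proves the first assertion. The second holds because $R = \tr S + N^2 \tr P = 2K + 2N^2 \, (\tr P - \det S)$.
\end{proof}

\section{An entropy estimate for the level surfaces}
\label{entropy}

Write the area of $\Sigma_r$ as $4\pi\alpha(r)$, and let $\sigma_r = \gamma_r/\alpha(r)$. This is a metric on $S^2$ of area $4\pi$; we denote its Gaussian curvature by $1+u = \alpha K$. In this section, norms, derivatives, and integrals refer to $\sigma_r$ unless stated otherwise.

By Proposition \ref{flow}, the function $2rK$ is slowly varying and tends to $1$. Together with the Gauss--Bonnet theorem, this gives
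\begin{equation}
\label{qualitative}
\alpha = (2+o(1)) \, r, \qquad \int u = 0, \qquad \|u\|_{C^k} \to 0 \quad \text{for all } k.
\end{equation}

\begin{lemma}
\label{normalized}
We have $\alpha' = O(1)$. Moreover,
\begin{align}
\label{sigma.eq}
\partial_r \sigma &= \frac{2u}{\alpha} \, \sigma + e, \\
\label{u.eq}
\partial_r u &= -\frac{1}{\alpha} \, \big( \Delta u + 2(1+u) \, u \big) + \phi,
\end{align}
where $\|e\|_{C^k} + \|\phi\|_{C^k} = o(r^{-2})$ for all $k$.
\end{lemma}

\begin{proof}
By Proposition \ref{flow}, the equation (\ref{sigma.eq}) holds with
\[e = b(r) \, \sigma + r^{-2} \, \frac{E}{\alpha}, \qquad b = \frac{2}{\alpha} + \frac{1}{r^2} - \frac{\alpha'}{\alpha},\]
and $\|E/\alpha\|_{C^k} \to 0$ for all $k$. Since the area of $\sigma_r$ is constant and $\int u = 0$, we have $\int \tr e = 0$. This forces $b = o(r^{-2})$, which proves the claims about $e$ and $\alpha'$. The variation formula for the Gaussian curvature now yields (\ref{u.eq}) with $2\phi = \Div \Div e - \Delta \tr e - (1+u) \tr e$.
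\end{proof}

The next lemma is the key step.

\begin{lemma}
\label{L2}
We have $\|u\|_{L^2} = o(r^{-1})$.
\end{lemma}

\begin{proof}
Hamilton's entropy is
\[\mathcal{E}(r) = \int \Psi(u), \qquad \Psi(u) = (1+u) \log(1+u) - u.\]
Since $u \to 0$ uniformly, $\frac14 u^2 \leq \Psi(u) \leq u^2$ for large $r$, and $\mathcal{E}(r) \to 0$. The area element has logarithmic derivative $\frac{2u}{\alpha} + \frac12 \tr e$. Using (\ref{u.eq}) and integrating by parts, we obtain
\[\mathcal{E}' = \frac{1}{\alpha} \int \Big( \frac{|\nabla u|^2}{1+u} - 2u^2 \Big) + \int \Big( \phi \, \log(1+u) + \frac12 \, \Psi(u) \tr e \Big).\]
The first integral is nonnegative by Proposition \ref{hamilton.chow}. The second is bounded in absolute value by $o(r^{-2}) \, \|u\|_{L^2}$. Thus $\mathcal{E}' \geq -2\delta(r) \, r^{-2} \sqrt{\mathcal{E}}$ for some positive function $\delta(r) \to 0$. For every $\eta>0$, it follows that $\frac{d}{dr} \sqrt{\mathcal{E}+\eta} \geq -\delta(r) \, r^{-2}$. Integrating from $r$ to $\infty$ and letting $\eta \to 0$ gives
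\[\sqrt{\mathcal{E}(r)} \leq \int_r^\infty \delta(s) \, s^{-2} \, ds = o(r^{-1}). \qedhere\]
\end{proof}

\begin{proposition}
\label{round}
There is a metric $\overline{\sigma}$ on $S^2$ of constant curvature $1$ such that, for all $k$, the following estimates hold in $C^k(S^2,\overline{\sigma})$:
\[\sigma_r - \overline{\sigma} = o(r^{-1}), \qquad \partial_r \sigma_r = o(r^{-2}), \qquad R - \frac{2}{\alpha} = O(r^{-2}).\]
\end{proposition}

\begin{proof}
We first extend Lemma \ref{L2} to the derivatives of $u$. Apply $\nabla^k$ to (\ref{u.eq}). Since $u$ and $\alpha \, \partial_r \sigma$ are bounded in every $C^l$, commuting $\nabla^k$ with $\Delta$ and with $\partial_r$ produces only terms bounded by $C\alpha^{-1} \sum_{j \leq k} |\nabla^j u|$. Hence
\[\frac{d}{dr} \int |\nabla^k u|^2 \geq \frac{2}{\alpha} \int |\nabla^{k+1} u|^2 - \frac{C}{\alpha} \, \|u\|_{H^k}^2 - \alpha \int |\nabla^k \phi|^2.\]
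By interpolation, $C \, \|u\|_{H^k}^2 \leq 2 \, \|\nabla^{k+1} u\|_{L^2}^2 + C' \, \|u\|_{L^2}^2$. Lemmas \ref{normalized} and \ref{L2} therefore imply
\[\frac{d}{dr} \int |\nabla^k u|^2 \geq -o(r^{-3}).\]
The integral tends to $0$ by (\ref{qualitative}), so it is $o(r^{-2})$. The Sobolev constants of $\sigma_r$ are uniformly bounded, as the curvature tends to $1$ and the area is $4\pi$. We conclude that $\|u\|_{C^k} = o(r^{-1})$ for all $k$.

Now (\ref{sigma.eq}) gives $\|\partial_r \sigma\|_{C^k} = o(r^{-2})$ for all $k$. These bounds are integrable in $r$, so $\sigma_r$ converges smoothly to a metric $\overline{\sigma}$ (cf. \cite{Brendle-book}, Proposition A.5), which has curvature $1$. In particular, the $C^k$-norms of $\sigma_r$ and $\overline{\sigma}$ are uniformly equivalent for large $r$, and the first two estimates follow. For the third, write $R - \frac{2}{\alpha} = (R-2K) + \frac{2u}{\alpha}$ and use Proposition \ref{flow}.
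\end{proof}

\section{Extending the rotations of the limiting sphere}
\label{almost}

We return to norms taken with respect to $g$. For any vector field $U$, the tensor $h = \Lie_U g$ satisfies the standard identity
\begin{equation}
\label{bianchi}
\Div h - \tfrac12 \, \nabla \tr h = \Delta U + \Ric(U).
\end{equation}

\begin{proposition}
\label{approximate}
Let $\overline{U}$ be a Killing field of $(S^2,\overline{\sigma})$. Let $U$ be a smooth vector field on $M$ which, for large $r$, is the $r$-independent extension of $\overline{U}$ to $(3,\infty) \times S^2$. Then $|\Lie_U g| = o(r^{-1})$ and $|LU| = O(r^{-\frac32})$.
\end{proposition}

\begin{proof}
For large $r$, the tensor $h = \Lie_U g$ equals $\psi \, dr^2 + \chi$, where
\[\psi = U(N^2) = N^4 \, U(R), \qquad \chi = \alpha \, \Lie_{\overline{U}}(\sigma_r - \overline{\sigma}).\]
By Proposition \ref{round}, $\psi = O(r^{-2})$ in $C^1(S^2,\overline{\sigma})$. Moreover,
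\[\partial_r \psi = U(N^6 \, \langle X,\nabla R \rangle) = O(r^{-\frac32})\]
by (\ref{neck}), since $|U| = O(r^{\frac12})$. Proposition \ref{round} and the bound $\alpha' = O(1)$ also give
\[|\chi| = o(r^{-1}), \qquad |\nabla^\Sigma \chi| = o(r^{-\frac32}), \qquad |\partial_r \chi| = o(r^{-2}),\]
where $\nabla^\Sigma$ is the connection of $\Sigma_r$. The components of $D\chi$ differ from those of $\nabla^\Sigma \chi$ and $N^{-1} \partial_r \chi$ by $O(r^{-1}) \, |\chi|$, because $|DX| + |DN| = O(r^{-1})$. Altogether,
\[|h| = o(r^{-1}), \qquad |Dh| = O(r^{-\frac32}), \qquad |h(X)| \leq |\psi| = O(r^{-2}).\]
Finally, differentiating $\langle U,X \rangle = 0$ shows that $h(X) = D_X U - \Ric(U)$. Adding this to (\ref{bianchi}), we obtain $LU = \Div h - \frac12 \, \nabla \tr h + h(X) = O(r^{-\frac32})$.
\end{proof}

\section{A Dirichlet problem for vector fields}
\label{dirichlet}

For $\rho>3$, let $\Omega_\rho$ denote the compact domain $\{f \leq \rho\}$.

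\begin{lemma}[cf. \cite{Brendle1}, \cite{Anderson-Chow}]
\label{lie}
If $W$ is a smooth vector field on $\Omega_\rho$ with $LW=0$, then
\[\sup_{\Omega_\rho} \frac{|\Lie_W g|}{R} = \sup_{\Sigma_\rho} \frac{|\Lie_W g|}{R}.\]
\end{lemma}

\begin{proof}
Let $h = \Lie_W g$. By (\ref{bianchi}), $\Div h - \frac12 \, \nabla \tr h = D_W X - D_X W = [W,X]$. The formula for the linearized Ricci tensor (\cite{Topping}, Proposition 2.3.7) then reads
\[2 \, \Lie_W \Ric = -\Delta h - 2 \, \Rm * h + \Ric \circ h + h \circ \Ric + \Lie_{[W,X]} g.\]
On the other hand, the soliton equation gives
\[2 \, \Lie_W \Ric = \Lie_W \Lie_X g = D_X h + \Ric \circ h + h \circ \Ric + \Lie_{[W,X]} g.\]
Thus $Lh = -2 \, \Rm * h$. Wherever $h \neq 0$, Kato's inequality and Proposition \ref{anderson.chow} imply $L|h| \geq -2R^{-1} \, |\Ric|^2 \, |h|$. Since $LR = -2 \, |\Ric|^2$, the function $\theta = |h|/R$ satisfies
\[L\theta + 2 \, \langle \nabla \log R,\nabla \theta \rangle \geq 0\]
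on $\{\theta>0\}$. The lemma follows from the maximum principle.
\end{proof}

\begin{theorem}
\label{correction}
Let $U$ be a smooth vector field on $M$ with $|\Lie_U g| = o(r^{-1})$ and $|LU| = O(r^{-\frac32})$. Then $(M,g)$ has a Killing field $W$ with $|W-U| = O(r^{-\frac12})$.
\end{theorem}

\begin{proof}
If $V$ vanishes on $\Sigma_\rho$, then $-\int_{\Omega_\rho} \langle LV,V \rangle \, e^f = \int_{\Omega_\rho} |DV|^2 \, e^f$. Hence there is a unique smooth vector field $W_\rho$ on $\Omega_\rho$ with
\[LW_\rho = 0 \quad \text{in } \Omega_\rho, \qquad W_\rho = U \quad \text{on } \Sigma_\rho.\]
Put $V = W_\rho - U$, and fix $B$, independent of $\rho$, such that $|LU| < \frac14 B f^{-\frac32}$ on $M$. Since $Lf=1$, $|X| \leq 1$, and $f \geq 3$, we have
\[L(f^{-\frac12}) = -\tfrac12 \, f^{-\frac32} + \tfrac34 \, |X|^2 \, f^{-\frac52} \leq -\tfrac14 \, f^{-\frac32}.\]
Wherever $V \neq 0$, Kato's inequality gives $L|V| \geq -|LU|$, and so $L(|V| - Bf^{-\frac12}) > 0$. By the maximum principle,
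\begin{equation}
\label{barrier}
|V| \leq B \, (f^{-\frac12} - \rho^{-\frac12}) \quad \text{in } \Omega_\rho.
\end{equation}
Both sides vanish on $\Sigma_\rho$. Therefore, the tangential derivatives of $V$ vanish there, and the normal derivative has length at most $\frac12 B \rho^{-\frac32}$. It follows that
\[|\Lie_{W_\rho} g| \leq |\Lie_U g| + B \rho^{-\frac32} = o(\rho^{-1}) \quad \text{on } \Sigma_\rho.\]
Since $rR \to 1$, Lemma \ref{lie} shows that $\sup_{\Omega_\rho} |\Lie_{W_\rho} g|/R \to 0$ as $\rho \to \infty$.

By (\ref{barrier}) and interior elliptic estimates, $W_\rho$ converges in $C^\infty_{loc}$ along a sequence $\rho \to \infty$. The limit $W$ satisfies $\Lie_W g = 0$ and $|W-U| \leq Bf^{-\frac12}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{conclusion}

Proposition \ref{approximate} and Theorem \ref{correction}, applied to a basis $\overline{U}_1,\overline{U}_2,\overline{U}_3$ of the Killing fields of $(S^2,\overline{\sigma})$, produce Killing fields $W_1,W_2,W_3$ of $(M,g)$ with $|W_a - U_a| \to 0$. The supremum over $\Sigma_r$ of any nontrivial linear combination of the $U_a$ grows like $r^{\frac12}$. Hence the $W_a$ are linearly independent. As $M$ is complete, its isometry group $G$ has dimension at least $3$.

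Every isometry fixes $p_0$, because this is the only point where $R=1$. Thus $G$ embeds in the orthogonal group of $T_{p_0} M$, and for dimension reasons it contains $SO(3)$. Since $M$ is noncompact, some geodesic from $p_0$ is a ray, and by symmetry all of them are. Therefore, $\exp_{p_0}$ identifies $g$ with an $SO(3)$-invariant metric on $\mathbb{R}^3$. The vector field $X = -\frac12 \, \Ric^{-1}(\nabla R)$ is invariant as well, and so is $f$. By Bryant's theorem \cite{Bryant}, $(M,g)$ is the Bryant soliton up to scaling. \qed

\appendix

\section{Two inequalities in dimensions two and three}

For the reader's convenience, we include proofs of the two known inequalities used above.

\begin{proposition}[R.~Hamilton \cite{Hamilton-surfaces}, B.~Chow \cite{Chow}]
\label{hamilton.chow}
If a metric on $S^2$ has area $4\pi$ and Gaussian curvature $1+u>0$, then
\[\int \frac{|\nabla u|^2}{1+u} \geq 2 \int u^2.\]
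\end{proposition}

\begin{proof}
Since $\int u = 0$, we can solve $\Delta w = u$. By Bochner's formula,
\[\int (1+u) \, |\nabla w|^2 = \int (\Delta w)^2 - \int |\nabla^2 w|^2 \leq \frac12 \int u^2.\]
As $\int \langle \nabla u,\nabla w \rangle = -\int u^2$, it follows that
\[0 \leq \int \frac{|\nabla u + 2(1+u) \, \nabla w|^2}{1+u} \leq \int \frac{|\nabla u|^2}{1+u} - 4 \int u^2 + 2 \int u^2. \qedhere\]
\end{proof}

\begin{proposition}[G.~Anderson, B.~Chow \cite{Anderson-Chow}]
\label{anderson.chow}
On a three-manifold with positive sectional curvature, $\langle \Rm * h,h \rangle \leq R^{-1} \, |\Ric|^2 \, |h|^2$ for every symmetric two-tensor $h$.
\end{proposition}

\begin{proof}
Choose an orthonormal basis in which $h$ is diagonal, and let $a,b,c$ be the sectional curvatures of the coordinate planes. By scaling, we may assume that $a+b+c=1$. The number $q = ab+bc+ca$ then satisfies $q \leq \frac13$ and $q^2 \geq 3abc$. Moreover, $R=2$ and
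\[|\Ric|^2 \geq (a+b)^2+(b+c)^2+(c+a)^2 = 2 \, (1-q).\]
Now $\langle \Rm * h,h \rangle = \sum_{i \neq j} R_{ijij} \, h_{ii} \, h_{jj}$ is a quadratic form in $(h_{11},h_{22},h_{33})$, whose matrix has characteristic polynomial $\lambda \, (\lambda^2 - 1 + 2q) - 2abc$. For $\lambda > 1-q$, this polynomial exceeds $\frac23 q^2 - 2abc \geq 0$. Hence every eigenvalue is at most $1-q \leq R^{-1} \, |\Ric|^2$.
\end{proof}

\end{document}
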